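\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Szeg\H{o} formula and one-sided outers]{A Szeg\H{o} formula for noncommutative $H^p$, and one-sided outers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a finite subdiagonal algebra. To each log-integrable operator $f$ we attach a positive operator $\sigma(f)$, affiliated with the diagonal of $A$, which computes the Szeg\H{o} distances of $f$ for all finite exponents at once. We also split $f$ canonically into an outer part and a part on which $\sigma$ vanishes. The generalized Riesz--Szeg\H{o} theorem of Blecher and Labuschagne is the case where $\sigma(f)$ is injective. We then settle questions of theirs on outers with zero determinant. Every outer is a uniform outer, but a right outer need not be left outer. For analytic crossed products the two notions agree exactly when the von Neumann algebra is of type I. The same dichotomy decides whether inner-outer factorization can be detected by determinants.
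\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe a function $f \in L^p(\Tdb)$ through its geometric mean $\exp \int \log |f|$. By Szeg\H{o}'s formula, this number is the distance in $L^p$ from $f$ to $fH^\infty_0$, whichever finite $p$ is used. By the Riesz--Szeg\H{o} theorem, it is nonzero exactly when $f$ is a unimodular function times an outer function. In Arveson's noncommutative theory \cite{AIOA}, $H^\infty$ becomes a \emph{subdiagonal algebra} $A$ in a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. The constants become the diagonal $\D = A \cap A^*$, evaluation at the origin becomes a conditional expectation $\Phi$ onto $\D$, and $H^\infty_0$ becomes $A_0 = A \cap \ker \Phi$. The usual substitute for the geometric mean is the Fuglede--Kadison determinant $\Delta$. Precise definitions are collected at the end of this introduction.

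An element $h \in H^p$ is \emph{right outer} if $1$ lies in the closure $[hA]_p$, and \emph{left outer} if $1 \in [Ah]_p$. A right outer with $\Delta(h) > 0$ is \emph{strongly outer}. Blecher and Labuschagne \cite{BL6} proved that strongly outer elements are left outer, and that every $f \in L^p(M)$ with $\Delta(f) > 0$ is a unitary times a strongly outer element. Bekjan and Xu \cite{BX} extended this to $0<p<1$ (their use of `left' and `right' is opposite to ours).

When $\D$ is infinite dimensional there are outers with zero determinant, and these are the subject of \cite{BL}. The main theorem there says, for $1 \le p < \infty$, that $f \in L^p(M)$ is a unitary times a right outer if and only if
\begin{equation} \label{old}
\inf \{ \| f(e + a) \|_p : a \in A_0 \} > 0 \quad \text{for every nonzero projection } e \in \D .
\end{equation}
Up to normalization these infima are the numbers $\delta^e(f)$ of \cite{BL}. The same paper characterizes right outers by one such infimum. Related results for Haagerup $L^p$-spaces appear in \cite{BR,ZJ}. The following questions are left open in \cite{BL}.
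\begin{itemize}
\item[(a)] Is every right outer $h$ a \emph{uniform outer}, that is, is $1$ the limit in measure of a bounded sequence in $hA$? Is $h$ a limit of strongly outer elements?
\item[(b)] Is every right outer left outer? (This is also asked in \cite[Section 4]{BX}.)
\end{itemize}
Positive answers were expected, and were obtained in \cite{BL} when $\Delta(h) > 0$ or when $h$ satisfies a commutation hypothesis.

Our first theorem drops the hypothesis \eqref{old} and evaluates the infima in it. The geometric mean is replaced by an operator affiliated with $\D$. We work in the algebra $L^{\log}(M)$ of operators with $\|x\|_{\log} = \tau(\log(1+|x|)) < \infty$, which contains every $L^p(M)$. By an \emph{index} we mean a number in $(0,\infty]$ or the symbol $\log$. The latter counts as finite and as smaller than every positive number. We write $s(x)$ for the support projection of $|x|$.

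\begin{theorem} \label{main} {\rm (Szeg\H{o} formula and Riesz--Szeg\H{o} decomposition)} \
Let $p$ be any index and let $f \in L^p(M)$. There is a unique positive $\sigma(f) \in L^p(\D)$ such that
\begin{equation} \label{szego}
\inf \{ \| f(d + a) \|_q : a \in A_0 \} = \| \sigma(f) d \|_q
\end{equation}
for all $d \in \D$ and all finite indices $q \le p$. Put $s = s(\sigma(f))$.
\begin{enumerate}
\item There is a unique partial isometry $u \in M$ with $u^*u = s$ such that $h = u^*f$ lies in $H^p$ and $\Phi(h) = \sigma(f)$. We have $[hA]_p = sH^p$. The remainder $r = f - uh$ satisfies
$$|f|^2 = |h|^2 + |r|^2 \quad \text{and} \quad \sigma(r) = 0,$$
and $r = 0$ if and only if $\tau(s) = \tau(s(f))$. If $f \in H^p$ then $u \in A$.
\item $\sigma(f)^2$ is the largest operator of the form $|\Phi(k)|^2$ with $k \in H^{\log}$ and $|k|^2 \le |f|^2$.
\item $\Delta(\sigma(f)) = \Delta(f)$.
\item $f$ is a unitary times a right outer in $H^p$ if and only if $s = 1$.
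\end{enumerate}
\end{theorem}

Formula \eqref{szego} fails for $q = \infty$, so its range cannot be enlarged at that end. For commutative $M$ the corresponding theory is due to Nakazi \cite{Nak}, and uses $\exp \Phi(\log |f|)$. The splitting in (1) is a relative of the Wold decomposition in prediction theory, of the largest factorable minorant of Sz.-Nagy and Foias \cite[Chapter V]{SNF}, and of the decomposition of invariant subspaces in \cite{NW,BL3}.

The second theorem characterizes right outers and answers (a).

\begin{theorem} \label{char}
Let $p$ be any index, let $q \le p$ be a finite index, and let $h \in H^p$. The following are equivalent:
\begin{enumerate}
\item[(i)] $h$ is right outer.
\item[(ii)] $\Phi(h)$ is injective and $|\Phi(h)| = \sigma(h)$.
\item[(iii)] $\Phi(h)$ is injective and $\|\Phi(h)\|_q = \inf \{ \|h(1+a)\|_q : a \in A_0 \}$.
\item[(iv)] There are $a_n \in A$ with $\|ha_n\|_\infty \le 1$ and $ha_n \to 1$ in measure.
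\item[(v)] There are strongly outer $a_n \in A$ as in {\rm (iv)}, with $a_n^{-1} \in H^p$ and $a_n^{-1} \to h$ in $L^p(M)$ (boundedly and weak* if $p = \infty$).
\end{enumerate}
\end{theorem}

For $q = p \in [1,\infty)$ the equivalence of (i) and (iii) is \cite[Theorem 1.2]{BL}. We claim no priority for the bare extension of that equivalence, or of the criterion \eqref{old}, to $0<p<1$. We will also see that weak* convergence in (v) cannot be improved to norm convergence, which answers a further question in \cite{BL}.

One would still like two more things: outers which are two-sided, and a criterion for factorization which, like the classical one, is an integrability condition on $f$. Both are impossible in general. For the analytic crossed products of \cite{AIOA,MMS} we can say exactly when they are available.

\begin{theorem} \label{sided}
Let $N$ be a von Neumann algebra with a faithful normal tracial state, and let $\alpha$ be a trace preserving automorphism of $N$. Let $A = N \rtimes_\alpha \Zdb_+$ inside $M = N \rtimes_\alpha \Zdb$, and let $p$ be any index. The following are equivalent:
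\begin{enumerate}
\item[(i)] $M$ is of type {\rm I}.
\item[(ii)] Every right outer in $H^p$ is left outer.
\item[(iii)] For every right outer $h \in H^p$ there is a left outer $k \in H^p$ with $h^*h = kk^*$.
\item[(iv)] An operator $f \in L^p(M)$ is a unitary times a right outer if and only if there are projections $z_n \in \D$, central in $M$ and increasing to $1$, with $\Delta(fz_n + 1 - z_n) > 0$ for all $n$.
\end{enumerate}
\end{theorem}

Thus the answer to (b) is negative. This happens, for instance, in the hyperfinite $\mathrm{II}_1$ factor when $\alpha$ is an irrational rotation of $L^\infty(\Tdb)$, and for $N \bar\otimes H^\infty(\Tdb)$ whenever $N$ is a $\mathrm{II}_1$ factor. The failure of (iii) means that an operator can factor relative to $A$ but not relative to $A^*$, although these algebras have the same $M$, $\tau$ and $\Phi$. So \emph{no} condition expressed only in terms of $M$, $\tau$, $\Phi$ and $f$ can replace the condition $s=1$ in Theorem \ref{main}(4).

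We now fix notation and record the results that we use. Throughout, $A$ is a weak* closed unital subalgebra of $M$ such that $A + A^*$ is weak* dense in $M$, and such that the trace preserving conditional expectation $\Phi : M \to \D$ is multiplicative on $A$. Then $A^*$ has the same properties, so each of our results has a left-handed version.

We write $\widetilde{M}$ for the $*$-algebra of operators affiliated with $M$. It is a complete topological algebra under convergence in measure, and its invertible elements are the injective ones. Since $M$ is finite, the partial isometry in a polar decomposition extends to a unitary. For $x,y \in \widetilde{M}$ we have $|x|^2 \le |y|^2$ exactly when $x = cy$ for a contraction $c \in M$. We use the basic properties of the singular values $\mu_t(x)$, $0<t<1$, from \cite{FK}. In particular $\tau(\varphi(|x|)) = \int_0^1 \varphi(\mu_t(x))\,dt$ for continuous increasing $\varphi \ge 0$,
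$$\mu_{2t}(x+y) \le \mu_t(x) + \mu_t(y), \quad \mu_{2t}(xy) \le \mu_t(x)\mu_t(y), \quad \mu_t(x+y) \le \mu_t(x) + \|y\|_\infty ,$$
and $x_n \to 0$ in measure exactly when $\mu_t(x_n) \to 0$ for each $t$.

With the metric $\|x-y\|_{\log}$, the space $L^{\log}(M)$ is a complete topological $*$-algebra \cite{DSZ}. Convergence in $L^p(M)$ for $0<p<\infty$ implies convergence in $L^{\log}(M)$, which implies convergence in measure. The determinant $\Delta(x) = \exp \tau(\log|x|)$ is multiplicative on $L^{\log}(M)$, increases with $|x|^2$, and satisfies $\Delta(x^*) = \Delta(x)$; see \cite{HS}. For any index $p$ we write $[\mathcal{S}]_p$ for the closure of $\mathcal{S}$ in $L^p(M)$, and $H^p = [A]_p$. When $p = \infty$, closures and limits refer to the weak* topology. The algebra $H^{\log}$ is the analogue of the Smirnov class.

We need four facts about subdiagonal algebras.
\begin{itemize}
\item[(F1)] For $1 \le p \le \infty$, $H^p = \{ x \in L^p(M) : \tau(xa) = 0 \text{ for all } a \in A_0 \}$ \cite{AIOA,Sai}.
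\item[(F2)] $\Delta(\Phi(a)) \le \Delta(a)$ for $a \in A$ \cite{Lab}.
\item[(F3)] $\|\Phi(a)\|_p \le \|a\|_p$ for $a \in A$ and $0 < p \le \infty$ (see \cite[Theorem 2.1]{BX} for $p<1$).
\item[(F4)] If $w \in M_+$ and $\Delta(w) > 0$, then $w = |h|$ for a strongly outer $h \in A$. Every strongly outer $h \in A$ is left outer and satisfies $\Delta(\Phi(h)) = \Delta(h)$ \cite[Section 4]{BL6}.
\end{itemize}

\section{Uniform outers and approximation with invertibles}

We begin with two elementary observations.

\begin{lemma} \label{basic}
Let $p$ be an index and let $x, y \in L^p(M)$.
\begin{enumerate}
\item If $x_n \to x$ in measure and $\mu_t(x_n) \le C(1 + \mu_t(y))$ for all $n$ and $t$, then $x_n \to x$ in $L^p(M)$.
\item If $p$ is finite, $|x|^2 \le |y|^2$ and $\|x\|_p = \|y\|_p$, then $|x| = |y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For finite $p$, apply dominated convergence to
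$$\mu_t(x_n - x) \le C(1 + \mu_{t/2}(y)) + \mu_{t/2}(x).$$
For $p = \infty$ the sequence is bounded and converges in $L^2(M)$, hence weak*.

(2) We have $\mu_t(x) \le \mu_t(y)$, so these functions agree a.e. Thus the operators $(1+|x|^2)^{-1} \ge (1+|y|^2)^{-1}$ have the same trace, and therefore coincide.
\end{proof}

\begin{lemma} \label{phi}
The map $\Phi|_A$ extends to a continuous homomorphism $\Phi : H^{\log} \to L^{\log}(\D)$ with kernel $[A_0]_{\log}$. For every index $p$ and $x \in H^p$ we have $\|\Phi(x)\|_p \le \|x\|_p$.
\end{lemma}

\begin{proof}
Let $x = w|x| \in M$. The row $(1+|x^*|)^{-1/2} \, [\,1 \;\; w|x|^{1/2}\,]$ and the column $[\,1 \;\; |x|^{1/2}\,]^{\mathrm t} \, (1+|x|)^{-1/2}$ are contractions. Their product $c$ satisfies $1 + x = (1+|x^*|)^{1/2} c \, (1+|x|)^{1/2}$. Hence $\Delta(1+x) \le \Delta(1+|x|)$.

Given $a \in A$, choose a unitary $v \in \D$ with $v\Phi(a) = |\Phi(a)|$. By (F2),
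$$\Delta(1+|\Phi(a)|) = \Delta(\Phi(1+va)) \le \Delta(1+va) \le \Delta(1+|a|).$$
That is, $\|\Phi(a)\|_{\log} \le \|a\|_{\log}$. The assertions follow from this and (F3) by continuity.
\end{proof}

By Lemma \ref{basic}(1), $L^{\log}(\D) \subset H^{\log}$, and $\Phi$ is the identity there. If $h$ is right outer then $1$ is a limit in measure of elements $\Phi(h)\Phi(a_n)$, so $\Phi(h)$ is injective.

\begin{lemma} \label{mult}
Let $m \in L^{\log}(M)$ with $m \ge 1$. There is a strongly outer $g \in A$ of the form $g = m^{-1}w$, with $w \in M$ unitary, such that
$$g^{-1} \in H^{\log} \quad \text{and} \quad \|1-g\|_2^2 \le 2\tau(\log m).$$
\end{lemma}

\begin{proof}
Applying (F4) to $A^*$, we obtain a strongly outer $g \in A$ with $|g^*| = m^{-1}$. After multiplying $g$ on the right by a unitary in $\D$, we may assume that $\Phi(g) \ge 0$. Then
$$\tau(g) = \tau(\Phi(g)) \ge \Delta(\Phi(g)) = e^{-\tau(\log m)} \ge 1 - \tau(\log m).$$
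As $g$ is a contraction, $\|1-g\|_2^2 \le 2 - 2\tau(g) \le 2\tau(\log m)$. Finally, choose $a_n \in A$ with $ga_n \to 1$ in $L^2(M)$. Since $g^{-1} = w^*m \in L^{\log}(M)$, we get $a_n = g^{-1}(ga_n) \to g^{-1}$ in $L^{\log}(M)$.
\end{proof}

The next result is a Kaplansky density theorem for right modules. Its proof is the classical truncation argument of Hoffman and Wermer (see \cite{Gam}). Versions of this argument are used for closed subspaces in \cite{Sai,BL3}, and are applied to $h$ itself in \cite[Theorem 2.8]{BL}. The point here is that the module need not be closed.

\begin{theorem} \label{dens}
Let $p$ be an index, and let $J \subset L^p(M)$ be a linear subspace with $JA \subset J$.
\begin{enumerate}
\item If $y \in M \cap [J]_{\log}$, there are $y_n \in J$ with $\|y_n\|_\infty \le \|y\|_\infty$ and $y_n \to y$ in measure.
\item $[J]_{\log} \cap L^p(M) = [J]_p$.
\end{enumerate}
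\end{theorem}

\begin{proof}
(1) We may assume that $\|y\|_\infty = 1$. Choose $x_n \in J$ with $\|x_n - y\|_{\log} \to 0$, and put $m_n = \max(1,|x_n|)$. Since $\mu_t(x_n) \le 1 + \mu_t(x_n - y)$, we have $\tau(\log m_n) \le \|x_n - y\|_{\log} \to 0$. Let $g_n = m_n^{-1}w_n$ be given by Lemma \ref{mult}. Then $g_n \to 1$ in measure. So $y_n = x_ng_n$ is a contraction in $J$, and $y_n \to y$ in measure.

(2) The inclusion $\supset$ is clear for finite $p$. For $p = \infty$ it holds because the weak* closure of a subspace lies in its $L^2$-closure. Conversely, let $y \in [J]_{\log} \cap L^p(M)$. Apply Lemma \ref{mult} to $\max(1,|y|/n)$ to get contractions $g_n \in A$ with $yg_n \in M$ and $g_n \to 1$ in measure. Since $yg_n \in [J]_{\log}$, part (1) and Lemma \ref{basic}(1) give $yg_n \in [J]_p$. By that lemma again, $yg_n \to y$ in $L^p(M)$.
\end{proof}

In particular $H^{\log} \cap L^p(M) = H^p$, and the property of being right (or left) outer does not depend on the index. We use these facts without further comment.

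\begin{theorem} \label{unif}
Conditions {\rm (i)}, {\rm (iv)} and {\rm (v)} of Theorem {\rm \ref{char}} are equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{dens}(1) with $J = hA$ and $y=1$ shows that (i) implies (iv). The converse follows from Lemma \ref{basic}(1), and (v) contains (iv).

Assume (iv). For $0<\eps \le 1$ put $m_\eps = (|h|^2+\eps^2)^{1/2}$. Lemma \ref{mult}, applied to $m_\eps/\eps$, gives a strongly outer $a_\eps = m_\eps^{-1}w_\eps \in A$ with $w_\eps$ unitary and $a_\eps^{-1} \in H^{\log} \cap L^p(M) = H^p$. Then $x_\eps = ha_\eps$ is a contraction in $A$. Multiplying $a_\eps$ on the right by a unitary in $\D$, we may assume that $\Phi(x_\eps) \ge 0$.

Let $b \in A$ with $\|hb\|_\infty \le 1$, and put $y = a_\eps^{-1}b \in H^p$. We have $|y|^2 = |hb|^2 + \eps^2|b|^2$, so $y \in A$. Since $hb = x_\eps y$,
$$|\tau(hb)| = |\tau(\Phi(x_\eps)\Phi(y))| \le \tau(x_\eps) \, (1+\eps^2\|b\|_\infty^2)^{1/2}.$$
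Hence $\liminf_{\eps \to 0} \tau(x_\eps) \ge |\tau(hb)|$, and by (iv) the right side can be taken arbitrarily close to $1$. Therefore $\|1-x_\eps\|_2^2 \le 2 - 2\tau(x_\eps) \to 0$.

Finally, $a_\eps^{-1} - h = (1-x_\eps)a_\eps^{-1}$ and $\mu_t(a_\eps^{-1}) \le \mu_t(h) + 1$. So $a_\eps^{-1} \to h$ in measure, and Lemma \ref{basic}(1) gives (v).
\end{proof}

The remark after \cite[Theorem 2.8]{BL} asks whether uniform outers are norm limits of strongly outer elements. For finite $p$ they are, by (v). For $p = \infty$ this fails even when $M$ is commutative.

\begin{proposition} \label{norm}
Let $M = \ell^\infty(L^\infty(\Tdb))$ with $\tau(x) = \sum_{n \ge 1} \frac{1}{n(n+1)} \int x_n$, and let $A = \ell^\infty(H^\infty(\Tdb))$. There is an outer $h \in A$ with $\|h\|_\infty = 1$ and $\|g-h\|_\infty \ge 1$ for every strongly outer $g \in A$.
\end{proposition}

\begin{proof}
Let $\psi \le 0$ be a smooth function on $\Tdb$ which vanishes on a closed arc $I$ of positive length, but not identically. Let $\varphi$ be the outer function with modulus $e^\psi$. It is nonconstant and invertible in the disk algebra. Put $h = (\varphi^n)_n$. Then $hA$ contains all finitely supported elements of $A$, so $h$ is outer.

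Suppose that $g = (g_n)$ is strongly outer and $\|g-h\|_\infty < c < 1$. Each $g_n$ is an outer function bounded by $2$, and
$$\sum_n \frac{\log 2 - \log|g_n(0)|}{n(n+1)} = \log 2 - \log \Delta(g) < \infty .$$
So $|g_n(0)|^{1/n} \to 1$ along a subsequence, to which we pass. Choose radii $\rho_n<1$ tending to $1$ with $|\varphi(\rho_n\zeta)|^n > c$ for $\zeta \in I$. Let $G_n(z)$ be the analytic $n$th root of a unimodular multiple of $g_n(\rho_nz)$ with $G_n(0) > 0$. In $L^2(\Tdb)$,
$$\|G_n - 1\|_2^2 \le 4^{1/n} + 1 - 2G_n(0) \to 0 .$$
On $I$ we have $g_n(\rho_n\zeta) = \varphi(\rho_n\zeta)^n(1+\eta_n(\zeta))$, with $\eta_n$ continuous and $|\eta_n| \le \|g-h\|_\infty/c < 1$. As $I$ is connected, $G_n(\zeta) = \omega_n \varphi(\rho_n\zeta)(1+\eta_n(\zeta))^{1/n}$ on $I$, for the principal root and a unimodular constant $\omega_n$. Thus $\omega_n\varphi \to 1$ in $L^2(I)$. So $\varphi$ is constant on $I$, and hence constant, which is a contradiction.
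\end{proof}

\section{The Szeg\H{o} formula and inner-outer factorization}

Our first step is the projection argument of Helson and Lowdenslager, in the form used in \cite{AIOA,NW,BL3,BL}.

\begin{lemma} \label{triple}
For every $f \in L^{\log}(M)$ there are a partial isometry $u \in M$ and a positive $\sigma \in L^{\log}(\D)$ such that
\begin{equation} \label{four}
u^*u = s(\sigma), \qquad u^*f \in H^{\log}, \qquad \Phi(u^*f) = \sigma, \qquad u\sigma \in f + [fA_0]_{\log} .
\end{equation}
\end{lemma}

\begin{proof}
First let $F \in M$ and put $K = [FA_0]_2$. Let $\xi$ be the component of $F$ orthogonal to $K$. Since $\xi A_0 \subset K$, we have $\tau(\xi^*\xi a) = 0$ for $a \in A_0$. Thus the selfadjoint element $\xi^*\xi - \Phi(\xi^*\xi)$ of $L^1(M)$ annihilates $A + A^*$, and so it is zero. Hence $|\xi| \in L^2(\D)$.

Write $\xi = u_0|\xi|$ with $u_0^*u_0 = s(\xi)$. Both $K$ and $K^\perp$ are right $\D$-modules, so $u_0 = \lim_{\eps \to 0} \xi(|\xi|+\eps)^{-1}$ is orthogonal to $K$. By (F1), $u_0^*F \in A$. Consequently $u_0^*K \subset [A_0]_2$, and $\Phi(u_0^*F) = \Phi(u_0^*\xi) = |\xi|$. So $(u_0,|\xi|)$ satisfies \eqref{four} for $F$.

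For general $f$, let $g$ be given by Lemma \ref{mult} for $m = \max(1,|f|)$. Apply the above to $F = fg \in M$. Then $h_0 = u_0^*f = (u_0^*F)g^{-1}$ lies in $H^{\log}$, and $\Phi(h_0) = |\xi|\Phi(g)^{-1}$, where $\Phi(g)^{-1} = \Phi(g^{-1}) \in L^{\log}(\D)$. Also
$$\xi \in fg + [fgA_0]_2 \subset f\Phi(g) + [fA_0]_{\log}.$$
By continuity $[fA_0]_{\log}$ is a right $H^{\log}$-module. Multiplying on the right by $\Phi(g)^{-1}$, we find that $u_0\Phi(h_0) \in f + [fA_0]_{\log}$.

Let $\Phi(h_0) = w\sigma$ be the polar decomposition. Then $w \in \D$, $w^*w = s(\sigma)$ and $ww^* = s(\xi) = u_0^*u_0$. So $u = u_0w$ and $\sigma$ satisfy \eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
Let $(u,\sigma)$ be any pair satisfying \eqref{four}, and put $h = u^*f$ and $s = s(\sigma)$. Then $h \in H^{\log} \cap L^p(M) = H^p$, so $\sigma = \Phi(h) \in L^p(\D)$.

Let $q \le p$ be finite, $d \in \D$ and $a \in A_0$. By Lemma \ref{phi},
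$$\|f(d+a)\|_q \ge \|h(d+a)\|_q \ge \|\sigma d\|_q .$$
On the other hand, \eqref{four} and Theorem \ref{dens}(2) give
$$u\sigma d - fd \in [fA_0]_{\log} \cap L^q(M) = [fA_0]_q .$$
So the infimum in \eqref{szego} is at most $\|u\sigma d\|_q = \|\sigma d\|_q$. This proves \eqref{szego} with $\sigma(f) = \sigma$.

Suppose that a positive $\sigma' \in L^p(\D)$ also satisfies \eqref{szego}. Let $e$ be the spectral projection of $\sigma^2 - \sigma'^2$ for $(0,\infty)$. Then $|\sigma e|^2 - |\sigma'e|^2 = (\sigma^2 - \sigma'^2)_+$, while $\|\sigma e\|_q = \|\sigma'e\|_q$. By Lemma \ref{basic}(2), $(\sigma^2-\sigma'^2)_+ = 0$. By symmetry $\sigma = \sigma'$.

Next note that
\begin{equation} \label{uin}
u = \lim_{\eps \to 0} u\sigma(\sigma+\eps)^{-1} \in [fA]_{\log} .
\end{equation}
Let $c \in M$ be a contraction with $cf \in H^{\log}$. By \eqref{uin}, $cu \in H^{\log} \cap M = A$. Multiplying the last relation in \eqref{four} on the left by $c$ and applying $\Phi$, we obtain
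\begin{equation} \label{key}
\Phi(cf) = \Phi(cu)\sigma .
\end{equation}
Every $k$ as in (2) has the form $cf$, so $|\Phi(k)|^2 \le \sigma^2$. Equality holds for $k = h$. This proves (2).

For (1), suppose that $v$ is a partial isometry with $v^*v = s$, $v^*f \in H^p$ and $\Phi(v^*f) = \sigma$. By \eqref{key} with $c = v^*$ we have $\Phi(v^*u)s = s$. So $\tau(v^*u) = \tau(s)$ and $\|u-v\|_2^2 = 0$.

Multiplying \eqref{uin} on the left by $u^*$ gives $s \in [hA]_{\log}$, hence $s \in [hA]_p$. Since $h = sh$, it follows that $[hA]_p = sH^p$. We have $r = (1-uu^*)f$, so $|f|^2 = |h|^2+|r|^2$. Multiplying the last relation in \eqref{four} by $1-uu^*$ gives $r \in [rA_0]_{\log}$. Thus $\sigma(r) = 0$, by \eqref{szego}.

By \eqref{uin}, $uu^* \le s(f^*)$. Therefore $r = 0$ exactly when $uu^* = s(f^*)$, that is, when $\tau(s) = \tau(s(f))$. If $f \in H^p$, then \eqref{uin} shows that $u \in A$. This proves (1).

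For (3), first let $f \in M$. By (F2), $\Delta(\sigma) \le \Delta(h) \le \Delta(f)$. If $\Delta(f) > 0$, then (F4) provides $k \in A$ with $|k| = |f|$ and $\Delta(\Phi(k)) = \Delta(f)$. So $\Delta(f) \le \Delta(\sigma)$ by (2). For general $f$, the proof of Lemma \ref{triple} shows that $\sigma(f) = |\sigma(fg)\Phi(g)^{-1}|$, where $g$ is strongly outer and $fg \in M$. Hence
$$\Delta(\sigma(f)) = \Delta(fg)/\Delta(\Phi(g)) = \Delta(f).$$

For (4), if $s = 1$ then $u$ is unitary, $f = uh$ and $[hA]_p = H^p$. Conversely, if $|f| = |k|$ for a right outer $k$, then $\Phi(k)$ is injective, and $s = 1$ by (2).
\end{proof}

The equivalence of (i) and (ii) below, for $1 \le p \le \infty$, is part of \cite[Theorem 4.6]{BL}.

\begin{corollary} \label{rs}
For any index $p$ and any $f \in L^p(M)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is a unitary times a right outer in $H^p$.
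\item[(ii)] $fe \notin [fA_0]_p$ for every nonzero projection $e \in \D$.
\item[(iii)] $|f|^2 \ge |k|^2$ for some $k \in H^{\log}$ with $\Phi(k)$ injective.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{dens}(2) and \eqref{szego}, $fe \in [fA_0]_p$ exactly when $\sigma(f)e = 0$. Now use parts (2) and (4) of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{char}}]
By Theorem \ref{unif} it remains to consider (i), (ii) and (iii). Theorem \ref{main}(2) gives $|\Phi(h)|^2 \le \sigma(h)^2$. So (ii) and (iii) are equivalent, by \eqref{szego} and Lemma \ref{basic}(2).

If $h$ is right outer, then $\Phi(h)$ is injective and $h - \Phi(h) \in [A_0]_q = [hA_0]_q$. So the infimum in (iii) is at most $\|\Phi(h)\|_q$. The reverse inequality follows from Lemma \ref{phi}.

Finally assume (ii). By Theorem \ref{main}(1), $h = uk$ with $u \in A$ unitary, $k$ right outer and $\Phi(k) = \sigma(h)$. Then $\Phi(h) = \Phi(u)\sigma(h)$, so $\sigma(h)(1-|\Phi(u)|^2)\sigma(h) = 0$. Thus $|\Phi(u)| = 1$, and $\|u-\Phi(u)\|_2^2 = 1 - \|\Phi(u)\|_2^2 = 0$. So $u \in \D$, and $h$ is right outer.
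\end{proof}

{\bf Remarks.} 1) \ Formula \eqref{szego} is false for $q = \infty$. In the algebra of Proposition \ref{norm}, let $f_n$ be the indicator function of the complement of an arc of measure $1/n$, and let $f = (f_n)$. The classical Szeg\H{o} theorem, applied in each summand, gives $\sigma(f) = 0$. However, for $a \in A_0$ and every $n$,
$$1 = \int (1+a_n) \le \|f(1+a)\|_\infty + \tfrac1n \|1+a\|_\infty .$$
So $\|f(1+a)\|_\infty \ge 1$.

2) \ In general $\sigma(f) \ne \exp\Phi(\log|f|)$. Let $A$ be the upper triangular $2 \times 2$ matrices, and let $h = 1 + e_{12}$. Then $\sigma(h) = \Phi(h) = 1$, while $\Phi(\log|h|)$ is nonzero and has trace zero. So $\tau(\exp\Phi(\log|h|)) > \|\Phi(h)\|_1$. This rules out the functional proposed in the second remark after \cite[Theorem 4.4]{BL}.

\section{Left outers and right outers in analytic crossed products}

In this section $M = N \rtimes_\alpha \Zdb$ is generated by $N$ and a unitary $U$ with $UxU^* = \alpha(x)$ for $x \in N$. The trace satisfies $\tau(U^kx) = 0$ for $k \ne 0$. The weak* closed algebra $A$ generated by $N$ and $U$ is subdiagonal, with $\D = N$ \cite{AIOA,MMS}.

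If $w \in N$ is unitary, put $V = wU$ and $\beta = \mathrm{Ad}\,w \circ \alpha$. Each $\eta \in L^2(M)$ has an orthogonal expansion $\eta = \sum_{k \in \Zdb} V^k\eta_k$ with $\eta_k \in L^2(N)$, and $\eta \in H^2$ exactly when $\eta_k = 0$ for all $k<0$. For $d \in N$,
\begin{equation} \label{coef}
(d\eta)_k = \beta^{-k}(d)\eta_k .
\end{equation}

Say that $(N,\alpha)$ \emph{has towers} if there are a unitary $w \in N$, projections $q_n \in N$ and integers $m_n \ge n$ such that
\begin{equation} \label{tower}
\tau(q_n) \le 2^{-n} \quad \text{and} \quad \sum_{k=0}^{m_n-1} \beta^k(q_n) \ge 1, \qquad n \ge 1 .
\end{equation}
We first show that towers produce one-sided behaviour. The idea is to choose $d \in N$ injective but extremely small on each $q_n$. Then \eqref{coef} forces the coefficients of any vector in the range of $d$ to be extremely small at regular intervals.

\begin{proposition} \label{ex}
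If $(N,\alpha)$ has towers, there is an injective positive contraction $d \in N$ such that:
\begin{enumerate}
\item $h_1 = d(1-2V)$ is right outer but not left outer.
\item $h_2 = de^{-V}$ is right and left outer, and $[h_2A_0^*]_2 = L^2(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eps_n = 1/(4m_n)!$. The series $T = 1 + \sum_n \eps_n^{-2}q_n$ converges in measure, because any block of terms with $n \ge j$ has support of trace at most $2^{1-j}$. Let $d = T^{-1/2}$. This is an injective positive contraction, and $T \ge \eps_n^{-2}q_n$ gives
\begin{equation} \label{small}
\|q_nd\|_\infty \le \eps_n .
\end{equation}
Applying a power of $\beta$ to \eqref{tower}, we see that for every set $I$ of $m_n$ consecutive integers,
\begin{equation} \label{window}
\|\zeta\|_2 \le m_n^{1/2} \max_{k \in I} \|\beta^k(q_n)\zeta\|_2, \qquad \zeta \in L^2(N).
\end{equation}

(1) Suppose that $\eta \in H^2$ is orthogonal to $h_1A$, and put $\xi = d\eta \in H^2$. Then $\xi$ is orthogonal to $V^kx - 2V^{k+1}x$ for all $x \in N$ and $k \ge 0$. So $\xi_k = 2\xi_{k+1}$, and by \eqref{coef},
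$$\xi_0 = 2^k\xi_k = 2^k\beta^{-k}(d)\eta_k, \qquad k \ge 0 .$$
By \eqref{small}, $\|\beta^{-k}(q_n)\xi_0\|_2 \le 2^k\eps_n\|\eta\|_2$. Now \eqref{window} gives
$$\|\xi_0\|_2 \le m_n^{1/2} \, 2^{m_n}\eps_n\|\eta\|_2 \to 0 .$$
Hence $\xi = 0$, and so $\eta = 0$. Thus $h_1$ is right outer.

The element $1-2V$ is invertible in $M$, with inverse $-\sum_{k \ge 1} 2^{-k}V^{-k} \notin H^2$. So $H^2(1-2V)$ is closed, contains $Ah_1$, and does not contain $1$. Thus $h_1$ is not left outer.

(2) The first assertion holds because $d(d+\eps)^{-1} \to 1$ in $L^2(M)$ and $e^{-V}$ is invertible in $A$. Suppose that $\eta \in L^2(M)$ is orthogonal to $h_2A_0^*$. Then $b = e^{-V^*}d\eta \in H^2$. Comparing the coefficients of $V^{-m}$ in $d\eta = e^{V^*}b$, we get
$$\beta^m(d)\eta_{-m} = \sum_{k \ge 0} \frac{b_k}{(m+k)!}, \qquad m \ge 1 .$$
Assume that $b \ne 0$, and let $l$ be least with $b_l \ne 0$. Then
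$$\big\| (m+l)! \, \beta^m(d)\eta_{-m} - b_l \big\|_2 \le \|b\|_2 \sum_{j \ge 1} (m+1)^{-j} = \frac{\|b\|_2}{m}.$$
By \eqref{small}, $\|\beta^m(q_n)b_l\|_2 \le (m+l)! \, \eps_n\|\eta\|_2 + \|b\|_2/m$. Use \eqref{window} with $m_n \le m < 2m_n$. For $n \ge l$ this gives
$$\|b_l\|_2 \le m_n^{1/2} \, \frac{(3m_n)!}{(4m_n)!} \, \|\eta\|_2 + m_n^{-1/2}\|b\|_2 \to 0,$$
a contradiction. So $b = 0$, and $\eta = 0$.
\end{proof}

Towers are supplied by two standard constructions from ergodic theory, namely cutting and stacking, and the Rokhlin lemma. Write $Z$ for the center of $N$. Call $\alpha$ \emph{aperiodic on $Z$} if no power $\alpha^k$, $k \ge 1$, fixes every element of $eZ$ for a nonzero projection $e \in Z$.

\begin{lemma} \label{rok}
If $N$ is of type $\mathrm{II}_1$, or if $\alpha$ is aperiodic on $Z$, then $(N,\alpha)$ has towers.
\end{lemma}

\begin{proof}
Let $N$ be of type $\mathrm{II}_1$, with center-valued trace $E$. We construct decreasing projections $q_n$ with $E(q_n) = 2^{-n}$, and unitaries $w_n \in N$, such that $\beta_n = \mathrm{Ad}\,w_n \circ \alpha$ satisfies
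$$\sum_{k=0}^{2^n-1} \beta_n^k(q_n) = 1 .$$
Start with $q_0 = w_0 = 1$, and suppose that $q_n$ and $w_n$ are given. The projections in the last sum are mutually orthogonal, and $\beta_n^{2^n}(q_n) = q_n$. Let $G_n$ be the group of unitaries $v + 1 - q_n$ with $v$ unitary in $q_nNq_n$. Induction on $k$ shows that
\begin{equation} \label{same}
(\mathrm{Ad}\,v \circ \beta_n)^k(y) = \beta_n^k(y), \qquad v \in G_n, \; y \in q_nNq_n, \; 0 \le k < 2^n .
\end{equation}
Write $q_n = q_{n+1} + q'$ for projections with $E(q_{n+1}) = E(q') = 2^{-n-1}$. The projection $\beta_n^{2^n}(q_{n+1}) \le q_n$ also has center-valued trace $2^{-n-1}$. So some $v_n \in G_n$ conjugates it to $q'$. Put $w_{n+1} = v_nw_n$. By \eqref{same}, the iterates $\beta_{n+1}^k(q_{n+1})$ for $0 \le k < 2^{n+1}$ are the projections $\beta_n^j(q_{n+1})$ and $\beta_n^j(q')$ for $0 \le j < 2^n$. These sum to $1$, which completes the induction.

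For $j \ge n$ we have $w_j \in G_nw_n$, so $\|w_j - w_n\|_2 \le 2\tau(q_n)^{1/2}$. Thus $w_j$ converges in $L^2(N)$ to a unitary $w$, which lies in $G_nw_n$ for every $n$. By \eqref{same}, \eqref{tower} holds with $m_n = 2^n$.

Now let $\alpha$ be aperiodic on $Z$, and take $w = 1$. Given $k \ge 1$ and a nonzero projection $e \in Z$, there is a projection $e_1 \le e$ in $Z$ with $\alpha^k(e_1) \ne e_1$. These have the same trace, so $e' = e_1(1-\alpha^k(e_1))$ is nonzero, and $e'\alpha^k(e') = 0$. Repeating this, we see that each nonzero projection in $Z$ dominates a nonzero projection $e' \in Z$ with $e'\alpha^k(e') = 0$ for $1 \le k \le 2^n$. Let $q_n \in Z$ be a maximal projection with this last property. Then $\tau(q_n) \le 2^{-n}$, and maximality forces $\bigvee_{|k| \le 2^n} \alpha^k(q_n) = 1$. These projections commute, so \eqref{tower} holds with $m_n = 2^{n+1}+1$.
\end{proof}

A projection $z \in Z$ with $\alpha(z) = z$ is central in $M$, and $zM$ is the crossed product of $zN$ by the restriction of $\alpha$.

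\begin{lemma} \label{typeI}
\begin{enumerate}
\item If $M$ is not of type {\rm I}, there is a nonzero $\alpha$-invariant projection $z \in Z$ such that $(zN,\alpha)$, with the normalized trace, has towers.
\item If $M$ is of type {\rm I} and $x \in \widetilde{N}$ is injective, there are projections $z_n \in N$, central in $M$ and increasing to $1$, with $|x|z_n \ge z_n/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e_k \in Z$ be the largest projection such that $\alpha^k$ is the identity on $e_kZ$. These projections, and the central projections in the type decomposition of $N$, are $\alpha$-invariant. By Lemma \ref{rok} we are done unless $N$ is of type I and $\bigvee_k e_k = 1$. We show that $M$ is of type I in that case.

Cutting by $\alpha$-invariant central projections, we may assume that $N = M_m(Z)$ and that $\alpha^k$ is the identity on $Z$. An automorphism of a type I algebra which fixes the center is inner, so $\alpha^k = \mathrm{Ad}\,v$ for a unitary $v \in N$. Then $W = v^*U^k$ commutes with $N$, and $W$ and $Z$ generate an abelian von Neumann algebra $C$. The $km^2$ vectors $U^je_{il}$, where $0 \le j < k$ and the $e_{il}$ are matrix units for $M_m$, generate $L^2(M)$ as a right $C$-module. So the commutant of the right action of $C$ is a sum of algebras of type $\mathrm{I}_r$ with $r \le km^2$. It contains $M$, which therefore has no type $\mathrm{II}_1$ summand.

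(2) The spectral projections $q_n$ of $|x|$ for $[0,1/n]$ decrease to $0$. Let $c_n$ be the supremum of the projections $\alpha^k(vq_nv^*)$, for $k \in \Zdb$ and unitaries $v \in N$. Then $c_n \in N$, and $c_n$ is the central support of $q_n$ in $M$. If $y$ is the identity of the type $\mathrm{I}_m$ summand of $M$, then $\tau(c_ny) \le m\tau(q_ny) \to 0$. So $c_n$ decreases to $0$, and we may take $z_n = 1 - c_n$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{sided}}]
We first make an observation valid for any subdiagonal algebra. Let $z \in \D$ be a projection which is central in $M$. If $(u,\sigma)$ satisfies \eqref{four} for $f$, then $(uz+1-z,\sigma z+1-z)$ satisfies \eqref{four} for $fz+1-z$. So by Theorem \ref{main}(3),
\begin{equation} \label{local}
\Delta(fz+1-z) = \Delta(\sigma(f)z+1-z).
\end{equation}
If this number is positive then $s(\sigma(f)) \ge z$. Hence the determinant condition in (iv) always implies that $f$ is a unitary times a right outer.

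(i) $\Rightarrow$ (iv). If $f$ is a unitary times a right outer, then $\sigma(f)$ is injective. Apply Lemma \ref{typeI}(2) to $\sigma(f)$, and use \eqref{local}.

(iv) $\Rightarrow$ (iii). A right outer $h \in H^p$ satisfies the determinant condition. By the observation above, applied to $A^*$, we have $h = uk^*$ with $u$ unitary and $k^*$ right outer for $A^*$. Then $k \in H^p$ is left outer for $A$, and $h^*h = kk^*$.

(i) $\Rightarrow$ (ii). First let $h \in A$ be right outer, and apply Lemma \ref{typeI}(2) to $\Phi(h)$. Then $hz_n+1-z_n$ is right outer, and it has positive determinant by (F2). By (F4) it is left outer, so $z_n \in [Ah]_2$. Hence $1 \in [Ah]_2$.

For a general right outer $h \in H^p$, use Lemma \ref{mult} to choose a strongly outer $g \in A$ with $hg \in A$ and $g^{-1} \in H^{\log}$. Then $hg$ is right outer, so $1 \in [Ahg]_{\log}$ by the first case. Thus $g^{-1} \in [Ah]_{\log}$, and so $1 = gg^{-1} \in [Ah]_{\log}$.

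Finally, suppose that (i) fails. Let $z$ be given by Lemma \ref{typeI}(1), and let $h_1, h_2 \in zA$ be given by Proposition \ref{ex}. Then $h_1+1-z$ is right outer and not left outer, so (ii) fails. The element $h = h_2+1-z$ is right outer, and $hz \in [hA_0^*]_2$. By Corollary \ref{rs}, applied to $A^*$, $h$ is not a unitary times a right outer for $A^*$. So there is no left outer $k$ with $h^*h = kk^*$, and (iii) fails.
\end{proof}

{\bf Remark.} The counterexamples are not confined to crossed products. Let $A$ be any subdiagonal algebra in which $A_0$ contains a unitary $U$ normalizing a unital von Neumann subalgebra $N$ of $\D$. Then $N$ and $U$ generate a copy of $N \rtimes \Zdb$. If this is not of type I, the elements above show that (ii) and (iii) of Theorem \ref{sided} fail for $A$. Indeed, the relations $1 \in [hA]_2$ and $hz \in [hA_0^*]_2$ persist when the algebra is enlarged, and $z(1-2V)^{-1}$ is a nonzero element of $A_0^*$. We have not found a description of all subdiagonal algebras in which left and right outers coincide.

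\begin{thebibliography}{99}

\bibitem{AIOA} W. B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. 89 (1967), 578--642.

\bibitem{BR} T. N. Bekjan and M. Raikhan, \emph{A Beurling-Blecher-Labuschagne type theorem for Haagerup noncommutative $L^p$ spaces}, arXiv:1906.00841.

\bibitem{BX} T. N. Bekjan and Q. Xu, \emph{Riesz and Szeg\"o type factorizations for noncommutative Hardy spaces}, J. Operator Theory 62 (2009), 215--231.

\bibitem{BL3} D. P. Blecher and L. E. Labuschagne, \emph{A Beurling theorem for noncommutative $L^p$}, J. Operator Theory 59 (2008), 29--51.

\bibitem{BL6} D. P. Blecher and L. E. Labuschagne, \emph{Applications of the Fuglede-Kadison determinant: Szeg\"o's theorem and outers for noncommutative $H^p$}, Trans. Amer. Math. Soc. 360 (2008), 6131--6147.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne, \emph{Outers for noncommutative $H^p$ revisited}, Studia Math. 217 (2013), 265--287. Our references follow arXiv:1304.0518.

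\bibitem{DSZ} K. Dykema, F. Sukochev and D. Zanin, \emph{Algebras of log-integrable functions and operators}, Complex Anal. Oper. Theory 10 (2016), 1775--1787.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{Gam} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{HS} U. Haagerup and H. Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. 100 (2007), 209--263.

\bibitem{Lab} L. E. Labuschagne, \emph{A noncommutative Szeg\"o theorem for subdiagonal subalgebras of von Neumann algebras}, Proc. Amer. Math. Soc. 133 (2005), 3643--3646.

\bibitem{MMS} M. McAsey, P. S. Muhly and K.-S. Saito, \emph{Nonselfadjoint crossed products (invariant subspaces and maximality)}, Trans. Amer. Math. Soc. 248 (1979), 381--409.

\bibitem{Nak} T. Nakazi, \emph{Extended weak-$*$ Dirichlet algebras}, Pacific J. Math. 81 (1979), 493--513.

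\bibitem{NW} T. Nakazi and Y. Watatani, \emph{Invariant subspace theorems for subdiagonal algebras}, J. Operator Theory 37 (1997), 379--395.

\bibitem{Sai} K.-S. Saito, \emph{A note on invariant subspaces for finite maximal subdiagonal algebras}, Proc. Amer. Math. Soc. 77 (1979), 348--352.

\bibitem{SNF} B. Sz.-Nagy and C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.

\bibitem{ZJ} R. Zhang and G. Ji, \emph{Noncommutative $H^p$ spaces associated with type 1 subdiagonal algebras}, arXiv:2101.03764.

\end{thebibliography}

\end{document}
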